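# The Pure Quantum Polynomial Hierarchy Level by Level, and the Power of Polynomially Many Quantifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact relationship between the pure and mixed quantum polynomial hierarchies: $\mathsf{pureQ\Sigma}_r=\mathsf{Q\Sigma}_{r+1}$ for every $r\ge2$. Both classes admit two-sided error reduction to any inverse polynomial, with no additional quantifiers. This improves the containment $\mathsf{pureQ\Sigma}_r\subseteq\mathsf{Q\Sigma}_{7r}$ of Grewal and Rudolph. We also show that reducing the error of $\mathsf{QPH}$ to a negligible function would collapse it to its fourth level. Next, we prove that polynomially many alternating unentangled proofs, pure or mixed, capture exactly alternating *exponential* time with polynomially many alternations. In particular, they decide all of $\mathsf{NEXP}$. Finally, we show that the quantified mixed sparse Hamiltonian problem is $\mathsf{Q\Sigma}_r$-complete for every $r\ge3$.

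## 1 Introduction

The polynomial hierarchy describes debates in which two players alternately submit strings to an efficient verifier. Replacing the strings by unentangled quantum states gives the quantum polynomial hierarchy [GSS+22, AGKR24]. Its $r$th level is written $\mathsf{Q\Sigma}_r$ if the states may be mixed and $\mathsf{pureQ\Sigma}_r$ if they must be pure. The unions over constant $r$ are $\mathsf{QPH}$ and $\mathsf{pureQPH}$. The distinction matters because a mixed state can hide a random choice from the opponent.

Grewal and Rudolph [GR26] proved that the two unions coincide. They simulate $r$ pure quantifiers by $7r$ mixed ones, with any inverse-polynomial error. At the second level they obtain the sharper chain $\mathsf{QMA}(2)\subseteq\mathsf{pureQ\Sigma}_2\subseteq\mathsf{Q\Sigma}_3$, without error reduction. Earlier, Agarwal, Gharibian, Koppula, and Rudolph [AGKR24] gave a one-sided error reduction for $\mathsf{pureQPH}$. To our knowledge, these are the best previous results. They leave open how the individual levels correspond and whether those levels depend on the promise gap.

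### 1.1 Our Results

Write $\mathcal C[\varepsilon]$ for the class $\mathcal C$ with completeness $1-\varepsilon$ and soundness $\varepsilon$. Our first result answers both questions.

**Theorem 1.1** (Restatement of Corollary 5.4). *For every constant $r\ge2$ and every polynomial $q\ge3$,*
$$\mathsf{pureQ\Sigma}_r=\mathsf{Q\Sigma}_{r+1}=\mathsf{Q\Sigma}_{r+1}[1/q]=\mathsf{pureQ\Sigma}_r[1/q].$$

Thus purity is worth exactly one quantifier. The bound $7r$ of [GR26] becomes $r+1$, which cannot be lowered unless $\mathsf{Q\Sigma}_r=\mathsf{Q\Sigma}_{r+1}$. Their containment $\mathsf{pureQ\Sigma}_2\subseteq\mathsf{Q\Sigma}_3$ becomes an equality.

Our second result is an obstacle to reducing the error of the mixed hierarchy any further, even with more quantifiers.

**Theorem 1.2** (Restatement of Theorem 6.1). *If $r$ is constant and $\eta(n)=n^{-\omega(1)}$, then $\mathsf{Q\Sigma}_r[\eta]\subseteq\mathsf{Q\Sigma}_4\cap\mathsf{Q\Pi}_4$.*

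We then let the number of quantifiers grow polynomially. Classical proofs give $\mathsf{PSPACE}$ in this regime. Quantum proofs that may be entangled across rounds stay inside $\mathsf{PSPACE}$, as Grewal and Yirka showed [GY24]. Unentangled proofs turn out to be as powerful as exponentially long classical ones. Let $\mathsf{AEXP}(\mathrm{poly})$ denote alternating time $2^{\mathrm{poly}(n)}$ with $\mathrm{poly}(n)$ alternations.

**Theorem 1.3** (Restatement of Theorem 7.3). $\mathsf{Q\Sigma}_{\mathrm{poly}}=\mathsf{pureQ\Sigma}_{\mathrm{poly}}=\mathsf{AEXP}(\mathrm{poly})$.

This class contains $\mathsf{NEXP}$, $\mathsf{coNEXP}$, and the whole exponential hierarchy. The closest earlier result is due to Grewal and Kretschmer [GK25], building on Raz [Raz05]: three-message unentangled interactive proofs capture $\mathsf{NEXP}$. Their verifier measures a proof and sends the prover a question that depends on the outcome. Ours sends no messages. Theorem 1.3 gives no new bound on $\mathsf{QMA}(2)$ or on any constant level.

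Finally, [GR26] asks whether the mixed sparse Hamiltonian problem is complete for any class. We answer this for three or more quantifiers.

**Theorem 1.4** (Restatement of Theorem 8.1). *$\mathsf{MSH\text{-}\Sigma}_r$ is $\mathsf{Q\Sigma}_r$-complete for every $r\ge3$.*

### 1.2 Main Ideas

**Matching the levels.** We introduce a class $\mathsf{R\Sigma}_r$ whose verifier receives many exact copies of every move except the last. Error reduction is easy there. We then prove
$$\mathsf{pureQ\Sigma}_r\cup\mathsf{Q\Sigma}_{r+1}\subseteq\mathsf{R\Sigma}_r\subseteq\mathsf{Q\Sigma}_{r+1}[1/q']\subseteq\mathsf{pureQ\Sigma}_r[1/q]$$
for a suitable polynomial $q'$.

For the second containment, players send tables of responses, as in [GR26]. That work spends seven rounds per move to feed a disentangler. We postpone the second input of every disentangler to its owner's final message. The opponent must now respond before seeing that input. We therefore need a stronger guarantee than those of [JW24, GR26]: the *first input alone* determines a short list of possible outputs.

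For the third containment, one pure message must replace two unentangled ones. The opponent supplies copies of its highly entangled component, and the verifier projects that component away. What remains has polynomial Schmidt rank, so it increases the error by only a polynomial factor. Limited entanglement has also been studied for $\mathsf{QMA}(2)$ [ABD+09, DM26].

**Polynomially many quantifiers.** A player commits to an exponentially long table using Raz's quantum low-degree extension [Raz05]. As in his work, an entry is read from a line through it. In our protocol the opponent chooses the line one bit at a time, and the owner supplies the restricted state after each bit. Two successful openings to different values would end in nearly orthogonal states, but the opponent can keep their overlap large. No low-degree test is needed.

## 2 Preliminaries

We write $\psi=|\psi\rangle\langle\psi|$, use $\|\cdot\|$ for the Euclidean and operator norms, and set $d_{\rm tr}(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. We use three standard facts:

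- $d_{\rm tr}(\rho,\psi)\le\sqrt{1-\langle\psi|\rho|\psi\rangle}$, with equality for pure $\rho$.
- $\|xx^\dagger-yy^\dagger\|_1\le2\|x-y\|$ for vectors of norm at most $1$.
- The SWAP test passes on $\rho\otimes\sigma$ with probability $(1+\operatorname{tr}\rho\sigma)/2$.

Let $\Pi^{(L)}$ project onto the symmetric subspace of $L$ registers. It can be measured efficiently. We suppress the exponentially small errors from implementing such operations with a finite gate set.

**Fact 2.1.** *Let $Z\succeq0$ act on register $0$ and $\tau\succeq0$ on registers $1,\dots,L$. Put $\tau'=\Pi^{(L)}\tau\Pi^{(L)}$, with marginals $\tau'_j$. Then*
$$\operatorname{tr}\big(\Pi^{(L+1)}(Z\otimes\tau)\big)=\frac{\operatorname{tr}Z\operatorname{tr}\tau'+\sum_{j=1}^L\operatorname{tr}(Z\tau'_j)}{L+1}.$$

*Proof.* Decomposing the symmetric group into cosets gives $(L+1)\Pi^{(L+1)}=\Pi^{(L)}(I+\sum_jF_{0j})\Pi^{(L)}$, where $F_{0j}$ swaps registers $0$ and $j$. ∎

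**Definition 2.2** ([GSS+22, AGKR24]). Alice and Bob alternately choose states $\rho_1,\dots,\rho_r$ on polynomially many qubits. Alice starts, and both players know all earlier choices. A uniform polynomial-size quantum circuit receives $\rho_1\otimes\dots\otimes\rho_r$. Alice wins if it accepts, and Bob wins otherwise. The *value* of the game is the acceptance probability under optimal play.

A promise problem is in $\mathsf{Q\Sigma}_r$ if it has such a game with value at least $c$ on yes-instances and at most $s$ on no-instances. Here $c,s$ are efficiently computable and $c-s\ge1/\mathrm{poly}(n)$. Requiring pure states gives $\mathsf{pureQ\Sigma}_r$, and letting Bob start gives $\mathsf{Q\Pi}_r$. The subscript $\mathrm{poly}$ allows $r$ to be any polynomial in $n$.

The *honest* player is Alice on yes-instances and Bob on no-instances. A game has error $\varepsilon$ if the honest player can always win with probability at least $1-\varepsilon$. Mixed messages may have different lengths, since the verifier can ignore padding.

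The following use of the minimax theorem is standard; see [GSS+22, GY24].

**Fact 2.3.** *Consider a mixed game with $r+1\ge3$ moves. Let X be the player who makes moves $r-1$ and $r+1$, and Y the other player. The value is unchanged if X chooses both $\rho_{r-1}$ and $\rho_{r+1}$ before Y chooses $\rho_r$.*

*Proof.* For fixed earlier moves, the payoff is bilinear in $(\rho_r,\rho_{r+1})$ over compact convex sets. ∎

## 3 Reusable Proofs

We begin with the intermediate class.

**Definition 3.1.** The class $\mathsf{R\Sigma}_r$ is defined like $\mathsf{Q\Sigma}_r$, with two changes. The first $r-1$ moves are pure states $\psi_i$, possibly of different lengths. The verifier receives $\psi_1^{\otimes k}\otimes\dots\otimes\psi_{r-1}^{\otimes k}\otimes\rho_r$ for some polynomial $k$. We call the $\psi_i$ *reusable* and call $\rho_r$ the *answer*.

**Lemma 3.2.** *For $r\ge2$ and every polynomial $q\ge3$, we have $\mathsf{pureQ\Sigma}_r\cup\mathsf{Q\Sigma}_{r+1}\subseteq\mathsf{R\Sigma}_r=\mathsf{R\Sigma}_r[1/q]$.*

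*Proof.* By linearity, the last player gains nothing from a mixed state. Hence $\mathsf{pureQ\Sigma}_r\subseteq\mathsf{R\Sigma}_r$.

Given a $\mathsf{Q\Sigma}_{r+1}$ game, reorder it by Fact 2.3. For $i\le r-2$, ask for a purification of $\rho_i$. At move $r-1$, ask for a pure state on two message registers and a purifying register. The verifier takes $\rho_{r-1}$ from the first message register of one copy, and $\rho_{r+1}$ from the second message register of another copy. Every new move induces a legal old move, and every old move arises this way. So the value is preserved.

To reduce the error, run the verifier $T$ times with fresh copies of the $\psi_i$ and with $T$ answer registers. Accept if at least $(c+s)T/2$ runs accept. An honest last player sends independent optimal answers. If the last player is dishonest, then conditioned on earlier outcomes the next answer register still holds some state in tensor product with the fresh copies. The single-run bound therefore holds conditionally. In both cases Azuma's inequality bounds the error by $e^{-\Omega((c-s)^2T)}$. ∎

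## 4 Amplification of QPH via a List Disentangler

In this section we simulate reusable proofs with one additional mixed quantifier. The main tool takes two unentangled inputs, a *commitment* and an *opening*. Each consists of registers with the same Hilbert space $\mathcal H$.

**Lemma 4.1** (List disentangler). *For $0<\delta<1$ there is $N=O(\delta^{-10})$ with the following property. For all $\ell$ and $\mathcal H$, there is a circuit of size $\mathrm{poly}(\ell,1/\delta,\log\dim\mathcal H)$ that either rejects or outputs $\ell$ registers, and that satisfies:*

1. *If every input register holds the same pure state $\psi$, it always outputs $\psi^{\otimes\ell}$.*
2. *For every commitment $\rho$, there are pure states $\psi_1,\dots,\psi_N$ such that the following holds for every joint state $\tau$ of the opening and an external register $E$. On input $\rho\otimes\tau$, the subnormalized accepted state $\Omega$ of the output and $E$ satisfies*
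$$\Big\|\Omega-\sum_{a=1}^N\psi_a^{\otimes\ell}\otimes\omega_a\Big\|_1\le\delta$$
*for some $\omega_a\succeq0$ with $\sum_a\operatorname{tr}\omega_a\le1$.*

Step 1 below follows the idea of Jeronimo and Wu [JW24] that tests between unentangled inputs force tensor powers. It uses the separability of the symmetric projector, as in [HM13]. Steps 2 and 3 make the list independent of $\tau$.

*Proof.* Set
$$L=\lceil(100/\delta)^2\rceil,\quad N=4L^5,\quad\varepsilon=\frac{\delta}{8\ell},\quad b=\lceil2\varepsilon^{-2}\ln N\rceil,\quad J=2bL.$$
A *block* consists of $b$ registers. The commitment has $J$ blocks and the opening has $LJ$. Let $\Pi_j$ project onto the symmetric subspace of all registers in the first $j$ commitment blocks and the first $Lj$ opening blocks, with $\Pi_0=I$. The circuit acts as follows:

1. Permute the commitment blocks uniformly at random.
2. Choose $j\in\{0,\dots,J-1\}$ uniformly. Measure $\Pi_j$ and reject on failure.
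3. Output the first $\ell$ registers of commitment block $j+1$.

Property 1 is immediate. For property 2, replace $\rho$ by its average over block permutations. All blocks then have the same marginal $\bar\rho$. Let $\xi$ and $\zeta$ purify $\rho$ and $\tau$, and put
$$x_j=\Pi_j(\xi\otimes\zeta),\qquad\Delta_j=\|x_j-x_{j+1}\|^2.$$
The projectors decrease, so $\Delta_j=\|x_j\|^2-\|x_{j+1}\|^2$ and $\mathbb E_j\Delta_j\le1/J$.

Let $O$ be commitment block $j+1$ and $O'$ be opening block $Lj+1$. Any permutation $G$ of the registers in $OO'$ fixes $x_{j+1}$. Hence
$$\|x_j-Gx_j\|\le2\sqrt{\Delta_j}.\tag{1}$$

*Step 1: the output is close to a mixture of tensor powers.* Each $\Pi_j$ is a finite nonnegative combination of tensor powers of pure states, so it is separable between commitment and opening. The accepted state on $OO'E$, averaged over $j$, therefore has the form
$$\sum_z\mu_z\,\alpha_z^{O}\otimes\beta_z^{O'E},\qquad\mu_z\ge0,\quad\sum_z\mu_z\le1,$$
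for states $\alpha_z,\beta_z$. Write $\alpha_{z,i}$ and $\beta_{z,i}$ for their single-register marginals. Apply (1) to the swap of register $i$ of $O$ with register $1$ of $O'$. This gives
$$\sum_z\mu_z\big(1-\operatorname{tr}(\alpha_{z,i}\beta_{z,1})\big)=\tfrac12\,\mathbb E_j\|x_j-Gx_j\|^2\le2/J.$$
Let $\phi_z$ be a top eigenvector of $\sum_i\alpha_{z,i}$. By the union bound,
$$1-\operatorname{tr}(\alpha_z\phi_z^{\otimes b})\le\sum_i\big(1-\operatorname{tr}(\alpha_{z,i}\phi_z)\big)\le\sum_i\big(1-\operatorname{tr}(\alpha_{z,i}\beta_{z,1})\big).$$
Cauchy–Schwarz now gives
$$\sum_z\mu_z\,d_{\rm tr}(\alpha_z,\phi_z^{\otimes b})\le\sqrt{2b/J}=L^{-1/2}.\tag{2}$$

*Step 2: the output nearly lies in a small subspace determined by $\rho$.* Let $P$ project onto the eigenvectors of $\bar\rho$ with eigenvalue at least $L^{-5}$, and let $Q=I-P$ act on $O$. Then $\operatorname{rank}P\le L^5$. We claim that
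$$\sum_z\mu_z\operatorname{tr}(Q\alpha_z)=\mathbb E_j\langle x_j|Q|x_j\rangle\le6L^{-1/2}.\tag{3}$$

Fix $j$, and let $S$ consist of the first $j$ commitment blocks. Let $P_S$ project onto the eigenvectors of $\rho_S$ with eigenvalue at least $1/L$, and put $y_j=\Pi_jP_S(\xi\otimes\zeta)$. Group the tested opening blocks into $L$ systems of the same size as $S$. Then $\Pi_j\preceq\Pi^{(L+1)}$, and Fact 2.1 with $Z=(I-P_S)\rho_S(I-P_S)$ gives
$$\|x_j-y_j\|^2\le\frac1{L+1}+\|Z\|\le\frac2L.$$
(For $j=0$ we have $x_j=y_j$.) Let $F$ swap $O$ and $O'$. By (1),
$$\langle x_j|Q|x_j\rangle\le|\langle y_j|QF|y_j\rangle|+2\sqrt{2/L}+2\sqrt{\Delta_j}.\tag{4}$$

Expand $P_S\Pi_jP_S=\sum_{u,v}|u\rangle\langle v|\otimes K_{uv}$ in an orthonormal basis of the range of $P_S$. There are at most $L^2$ terms, and $\|K_{uv}\|\le1$. These operators act trivially on $OO'$. Thus $\langle y_j|QF|y_j\rangle$ is a sum of at most $L^2$ terms
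$$\langle Q\xi\otimes\zeta|F|\xi'\otimes\zeta'\rangle=\operatorname{tr}(CC').$$
Here $\xi'=|u\rangle\langle v|\xi$ and $\zeta'=K_{uv}\zeta$ have norm at most $1$. The operator $C$ is the partial trace of $|\xi'\rangle\langle Q\xi|$ down to $O$, and $C'$ is that of $|\zeta'\rangle\langle\zeta|$ down to $O'$.

We have $\|C'\|_1\le1$. For unit vectors $p,p'$, Cauchy–Schwarz gives
$$|\langle p|C|p'\rangle|\le\langle p'|Q\bar\rho Q|p'\rangle^{1/2}\le L^{-5/2}.$$
Therefore $|\langle y_j|QF|y_j\rangle|\le L^2\cdot L^{-5/2}=L^{-1/2}$. Averaging (4) over $j$ and using $J\ge2L$ proves (3).

*Step 3: the list.* Call a pure state $\phi$ *heavy* if $\operatorname{tr}(P\phi^{\otimes b})\ge1/2$. By (2), (3), and Markov's inequality, the indices $z$ for which $\phi_z$ is not heavy have total weight at most $14L^{-1/2}$.

Suppose $N+1$ heavy states were pairwise more than $\varepsilon$ apart in trace distance. Their $b$th tensor powers would have inner products of modulus at most $e^{-\varepsilon^2b/2}\le1/N$. Their Gram matrix, and hence the sum of their projectors, would have norm at most $2$. Taking the trace against $P$ would give $(N+1)/2\le2L^5=N/2$, a contradiction.

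So a maximal separated family has at most $N$ members, and every heavy state is within $\varepsilon$ of one of them. Pad this family to a list $\psi_1,\dots,\psi_N$. It depends only on $\rho$.

Assign each $z$ to a list element nearest to $\phi_z$. Let $\omega_a$ be the sum of $\mu_z\beta_z^E$ over the $z$ assigned to $a$. The resulting error in trace norm is at most $2(L^{-1/2}+14L^{-1/2}+\ell\varepsilon)\le\delta$. ∎

We now use the lemma to run a reusable game. The honest player responds to every element of the opponent's list and attaches *keys* that let the verifier find the right response.

**Theorem 4.2.** *For every constant $r\ge2$ and polynomial $q\ge3$, $\mathsf{R\Sigma}_r\subseteq\mathsf{Q\Sigma}_{r+1}[1/q]$.*

*Proof.* Put $\delta=1/(5rq)$. By Lemma 3.2, take a reusable verifier $V$ with error $\delta$ that uses $k$ copies. Take $N$ from Lemma 4.1, and set
$$W=\lceil2k^2\delta^{-2}\ln(N/\delta)\rceil,\qquad\ell=k+NW.$$
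This is not circular, because $N$ does not depend on $\ell$. The messages contain the following parts.

- For $i<r$ and each *history* $h\in[N]^{i-1}$, message $i$ contains a commitment $C_{i,h}$.
- Message $i+1$ contains $N$ keys for $C_{i,h}$, each consisting of $W$ registers.
- The opening of $C_{i,h}$ is in its owner's final message, which is message $r$ or $r+1$.
- Message $r$ contains an answer for every $h\in[N]^{r-1}$.

All messages have polynomial length because $r$ is constant. The verifier starts with the empty history $h$. For $i=1,\dots,r-1$, it performs stage $i$:

1. Apply Lemma 4.1 to $C_{i,h}$ and its opening. On rejection, their owner loses.
2. Compare each key for $C_{i,h}$ with $W$ fresh output registers, using $W$ SWAP tests. Let $a$ be the first key that passes all its tests, or $a=1$ if there is none.
3. Replace $h$ by $ha$, and keep the remaining $k$ output registers.

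Finally, it runs $V$ on the kept registers and the answer indexed by $h$.

*The honest strategy.* The honest player assigns a state $\psi_h$ to every nonempty history $h$. Along each history, these states form a play of the reusable game in which she follows her winning strategy.

At her own move $i<r$, for each $h\in[N]^{i-1}$, let $\phi$ be her prescribed response to the play along $h$. She sets $\psi_{ha}=\phi$ for all $a$. She fills $C_{i,h}$, and later its opening, with copies of $\phi$. If move $r$ is hers, she sends the prescribed answer for each history. All parts of her messages are in tensor product.

At the opponent's move $i<r$, let $\rho_h$ be the state of $C_{i,h}$ conditioned on stage $i-1$ producing the last symbol of $h$. For $i=1$ there is no conditioning, and histories of probability zero are treated arbitrarily. Stage $i-1$ compares keys in message $i$ with exact copies of a state she chose, so message $i$ determines $\rho_h$. She takes $\psi_{h1},\dots,\psi_{hN}$ to be the list for $\rho_h$, and sends $\psi_{ha}^{\otimes W}$ as key $a$.

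*Analysis.* Her own commitments always pass and leave exactly $\psi_{ha}^{\otimes k}$, whatever keys the opponent sends.

Consider a stage $i$ with a commitment from the opponent, conditioned on reaching it with history $h$. Message $i$ has been touched only by the comparison in stage $i-1$, and its parts other than $C_{i,h}$ are never used again. So $C_{i,h}$ holds $\rho_h$ in tensor product with all other registers still in use, and Lemma 4.1 applies.

In the approximating mixture, consider the term with output $\psi_{ha'}^{\otimes\ell}$. Key $a'$ passes with certainty. The probability that some key farther than $\delta/k$ from $\psi_{ha'}$ passes is at most
$$N\big(1-\delta^2/(2k^2)\big)^W\le\delta.$$
Otherwise the selected $a$ satisfies $d_{\rm tr}(\psi_{ha'}^{\otimes k},\psi_{ha}^{\otimes k})\le\delta$.

Hence replacing the kept registers by $\psi_{ha}^{\otimes k}$ changes the winning probability by at most $4\delta$. Of this, $2\delta$ comes from the comparison and $2\delta$ from passing to the mixture and back. After this replacement at every stage, either the opponent has lost or $V$ receives a legal play consistent with the honest strategy. The error is at most $\delta+4r\delta\le1/q$. ∎

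## 5 Amplification of pureQPH via an Entanglement Filter

We next remove the additional quantifier while keeping the error small. We use standard properties of weak Schur sampling.

**Fact 5.1** ([Bea97, CHW07, OW16]). *The space $\mathcal H^{\otimes L}$ is an orthogonal sum of subspaces indexed by partitions $\lambda$ of $L$, with these properties.*

1. *Their projectors commute with register permutations, and $\lambda$ can be measured in time $\mathrm{poly}(L,\log\dim\mathcal H)$.*
2. *For every unit vector $u$, the operator $\sum_j|u\rangle\langle u|_j$ preserves the subspace $\lambda$ and has norm at most $\lambda_1$ there.*
3. *On $\alpha^{\otimes L}$, the outcome $\lambda_1$ is distributed as the length of the longest weakly increasing subsequence of $L$ independent letters drawn from the spectrum of $\alpha$.*

**Lemma 5.2** (Entanglement filter). *For $0<\varepsilon<1$ there are $\chi=O(\varepsilon^{-6})$ and a circuit of size $\mathrm{poly}(1/\varepsilon,\log\dim AB)$, acting on a register $AB$ and a helper register, that may raise a flag and satisfies the following.*

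1. *Suppose $AB$ holds a pure product state $w$, while the helper and an external register $E$ hold any state $\tau$. Then the subnormalized unflagged state on $ABE$ is within $\varepsilon$ of $w\otimes\tau_E$ in trace norm.*
2. *For every pure state $\Psi$ on $AB$, some pure helper makes the subnormalized unflagged state on $AB$ within $\varepsilon$ of $|\Psi'\rangle\langle\Psi'|$ in trace norm. Here $|\Psi'\rangle$ has norm at most $1$ and Schmidt rank at most $\chi$.*

*Proof.* Set $s=\max\{30,\lceil25/\varepsilon^2\rceil\}$, $t=s^2$, and $L=\chi=s^3$. The helper consists of $L$ registers shaped like $AB$. Let $\Lambda$ be the projector onto $\lambda_1<t$ on their $A$-parts. The circuit measures $\Lambda$ and stops without a flag on failure. Otherwise it measures $\Pi^{(L+1)}$ on $AB$ and the helper, and flags on success.

*Property 1.* Write $|w\rangle=|u\rangle|v\rangle$. The operator $\tau'=\Pi^{(L)}\Lambda\tau\Lambda\Pi^{(L)}$ is supported on the range of $\Lambda$. Since $w\preceq|u\rangle\langle u|\otimes I$, Fact 5.1 gives $\sum_j\operatorname{tr}(w\tau'_j)\le t-1$. By Fact 2.1, the flag has probability at most $t/(L+1)\le1/s$.

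The first measurement does not change the marginal on $ABE$. Removing the flagged branch changes it by at most $2/\sqrt s\le\varepsilon$.

*Property 2.* Write $|\Psi\rangle=|\Psi'\rangle+\beta|\Phi\rangle$. Here $|\Psi'\rangle$ collects the Schmidt terms whose squared coefficient is at least $1/\chi$, and $|\Phi\rangle$ is the normalized remainder.

If $\beta^2\le1/s$, use the all-zero helper. It has $\lambda_1=L$, so $AB$ is untouched and the error is at most $2/\sqrt s$.

Otherwise use the helper $|\Phi\rangle^{\otimes L}$. The marginal $\alpha=\Phi_A$ has norm at most $s/\chi=1/t$. The probability that $t$ independent letters from its spectrum are weakly increasing equals $\operatorname{tr}(\Pi^{(t)}\alpha^{\otimes t})$. Induction with Fact 2.1 bounds this by
$$\prod_{i=1}^t\frac{1+(i-1)\|\alpha\|}{i}\le\frac{2^t}{t!}.$$
By Fact 5.1 and a union bound, $\Lambda$ fails with probability at most
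$$\binom Lt\frac{2^t}{t!}\le\Big(\frac{2e^2L}{t^2}\Big)^t=\Big(\frac{2e^2}{s}\Big)^t\le\frac1s.$$
The unflagged vector in the branch where $\Lambda$ succeeds is therefore within $s^{-1/2}$ of
$$(I-\Pi^{(L+1)})|\Psi\rangle|\Phi\rangle^{\otimes L}=(I-\Pi^{(L+1)})|\Psi'\rangle|\Phi\rangle^{\otimes L}.$$
Since $\langle\Psi'|\Phi\rangle=0$, Fact 2.1 puts this vector within $(L+1)^{-1/2}$ of $|\Psi'\rangle|\Phi\rangle^{\otimes L}$. The total error in trace norm is at most $1/s+4/\sqrt s\le\varepsilon$. ∎

**Theorem 5.3.** *Let $r\ge2$, let $\varepsilon$ be an inverse polynomial, and take $\chi$ from Lemma 5.2. Then $\mathsf{Q\Sigma}_{r+1}[\eta]\subseteq\mathsf{pureQ\Sigma}_r[\varepsilon+\chi^2\eta]$.*

*Proof.* Reorder the game by Fact 2.3 and ask for purifications of all messages. Any padding is counted as part of a purifying register. At move $r-1$, player X sends a pure state on $AB$. Register $A$ should purify $\rho_{r-1}$, and $B$ should purify $\rho_{r+1}$. At move $r$, player Y sends a purification of $\rho_r$ and a helper. The verifier applies the filter. On a flag X loses, and otherwise the original verifier decides.

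If X is honest, she sends a product state. By property 1, she loses with probability at most $\eta+\varepsilon$.

If Y is honest, he sends the helper from property 2. Let $\sigma_A,\sigma_B$ be maximally mixed on the Schmidt supports of $|\Psi'\rangle$, or arbitrary if $|\Psi'\rangle=0$. Then
$$|\Psi'\rangle\langle\Psi'|\preceq\chi^2\,\sigma_A\otimes\sigma_B.$$
The state $\sigma_A\otimes\sigma_B$ induces a legal pair of moves for X, and Y sends his winning response to that pair. Player X then wins with probability at most $\varepsilon+\chi^2\eta$. ∎

**Corollary 5.4.** *For every constant $r\ge2$ and polynomial $q\ge3$, the classes $\mathsf{pureQ\Sigma}_r$, $\mathsf{Q\Sigma}_{r+1}$, $\mathsf{pureQ\Sigma}_r[1/q]$, and $\mathsf{Q\Sigma}_{r+1}[1/q]$ all equal $\mathsf{R\Sigma}_r$.*

*Proof.* All four lie in $\mathsf{R\Sigma}_r$ by Lemma 3.2. Theorem 4.2 gives the converse for the mixed classes. For the pure classes, put $\varepsilon=1/(2q)$, apply Theorem 4.2 with error at most $\varepsilon/\chi^2$, and then apply Theorem 5.3. ∎

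Taking complements gives the same statement for the $\Pi$ classes.

## 6 Negligible Error Collapses QPH

When the error is negligible, one sequence of replies defeats polynomially many opposing sequences at once. We combine this observation with strategy sparsification, in the spirit of [LY94, GY24].

**Theorem 6.1.** *If $r$ is constant and $\eta=n^{-\omega(1)}$, then $\mathsf{Q\Sigma}_r[\eta]\subseteq\mathsf{Q\Sigma}_4\cap\mathsf{Q\Pi}_4$.*

*Proof.* Let $\mathcal S_A$ be the convex hull of the product states on Alice's message registers, and define $\mathcal S_B$ likewise. Let $M$ be the accepting operator, and put $p(\alpha,\beta)=\operatorname{tr}(M(\alpha\otimes\beta))$.

The matrix Hoeffding inequality [Tro12] applies to $T$ independent copies of a random $D\times D$ matrix between $0$ and $I$. It says that their average deviates from the mean by more than $\gamma$ in norm with probability at most $2De^{-T\gamma^2/8}$. Apply it to $\operatorname{tr}_B(M(I\otimes\beta_t))$, with $\beta_t$ sampled from a product decomposition of $\beta\in\mathcal S_B$. For some $T=\mathrm{poly}(n)$, we obtain product states $\beta_t=\bigotimes_i\beta_{t,i}$ whose average $\bar\beta$ satisfies
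$$|p(\alpha,\beta)-p(\alpha,\bar\beta)|\le0.05\quad\text{for all }\alpha.$$
The same sparsification applies to $\mathcal S_A$.

Consider a yes-instance and any $\beta\in\mathcal S_B$. Let Bob play $\sigma_i=\frac1T\sum_t\beta_{t,i}$ at each of his moves, and let $\alpha$ be the product of Alice's winning replies. Since $\bar\beta\preceq T^r\bigotimes_i\sigma_i$, we have $1-p(\alpha,\bar\beta)\le T^r\eta$. Hence $p(\alpha,\beta)\ge0.9$ for large $n$.

By the minimax theorem, a single $\alpha\in\mathcal S_A$ achieves $0.9$ against all of $\mathcal S_B$. By sparsification, some uniform mixture of $T$ product states achieves $0.85$. Symmetrically, on a no-instance Bob has such a mixture that holds all of $\mathcal S_A$ to $0.15$.

Now let each player make one reusable move. It has a register $(t,i)$ for each $t\in[T]$ and each of that player's original moves $i$, together with a purifying register. For each player, the verifier independently picks a uniform $t$ and takes the registers $(t,i)$ from distinct copies. The resulting state always lies in $\mathcal S_A$ or $\mathcal S_B$, respectively, and every uniform mixture of $T$ product states is attainable.

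Measuring $M$ therefore decides the problem, whichever player moves first. Add an ignored answer and apply Corollary 5.4 with $r=3$, and its complement. ∎

## 7 Polynomially Many Quantifiers

We regard $\mathsf{AEXP}(\mathrm{poly})$ as a class of promise problems. We first note that polynomially many turns make every move reusable. Repeating a move over several turns is a device from [GY24].

**Lemma 7.1.** *Suppose a problem has a game of error $\eta$ with polynomially many moves in a fixed order, all of them reusable pure states. Then it lies in $\mathsf{Q\Sigma}_{\mathrm{poly}}[\eta+1/q]$ and in $\mathsf{pureQ\Sigma}_{\mathrm{poly}}[\eta+1/q]$ for every polynomial $q$.*

*Proof.* Suppose there are $r$ moves and the verifier uses $k$ copies of each. Replace every move by $K$ turns of the same player, ignoring padding and the opponent's intervening messages. The verifier samples $k+2t$ of these $K$ registers without replacement and runs $t$ SWAP tests on disjoint pairs. The sender loses if a test fails. Otherwise the remaining $k$ registers serve as the copies.

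The honest player repeats her pure move. Let $\bar\rho$ be the average of the $K$ states in a move of the opponent. She interprets that move as a top eigenvector $\psi$ of $\bar\rho$, with eigenvalue $1-\kappa$.

By comparison with sampling with replacement, the sampled state is within trace distance $(k+2t)^2/K$ of $\bar\rho^{\otimes(k+2t)}$. On the latter state, the tests pass with probability at most $e^{-\kappa t/2}$, and the copies are within $k\kappa$ of $\psi^{\otimes k}$. Since $k\kappa e^{-\kappa t/2}\le k/t$, the added error is at most $r\big(k/t+(k+2t)^2/K\big)$. Suitable polynomials $t$ and $K$ make this at most $1/q$. ∎

We now describe how to read one entry of a table $w:\{0,1\}^m\to\{0,1\}$ from a state on $O(m\log m)$ qubits.

Let $\mathbb F$ be the field of size $2^c$, where $8m\le2^c<16m$. Let $T\subset\mathbb F\setminus\{0\}$ consist of the elements with leading bit $1$, so that $|T|\ge4m$. Put $d=cm$ and $\varepsilon=1/(6d)$. For a univariate polynomial $g$, define
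$$|g\rangle=|T|^{-1/2}\sum_{t\in T}|t\rangle|g(t)\rangle.$$
For $u\in\{0,1\}^m$, define the efficiently implementable isometry
$$U_u:\ |z\rangle|e\rangle\longmapsto|T|^{-1/2}\sum_{t\in T}|(z-u)/t\rangle|t\rangle|e\rangle\qquad(z\in\mathbb F^m,\ e\in\mathbb F).$$

The *reading game* for a pure state $\psi$ and a position $u$ starts from $|\phi_0\rangle=U_u|\psi\rangle$ and proceeds as follows.

1. The owner announces a bit $b$.
2. For $i=1,\dots,d$, the challenger announces a bit $y_i$, and the owner sends a pure state $\phi_i$ with one qubit fewer than $\phi_{i-1}$. The last state is specified classically, by a polynomial $g$ of degree at most $m$ with $|\phi_d\rangle=|g\rangle$.

Define
$$|v_i\rangle=\sqrt2\,(\langle y_i|\otimes I)|\phi_{i-1}\rangle,\qquad e_i=\min_{|\omega|=1}\big\||v_i\rangle-\omega|\phi_i\rangle\big\|.$$
The reading is *valid* if $g(0)=b$ and $e_i\le\varepsilon$ for all $i$.

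**Lemma 7.2.**

1. *For every table $w$, there is a state $\psi_w$ such that, at every $u$, the owner can force a valid reading with $b=w(u)$ and all $e_i=0$.*
2. *For every pure state $\psi$, there is a table $w_\psi$ such that, at every $u$, the challenger can force an invalid reading whenever $b\ne w_\psi(u)$.*

*Proof.* For part 1, let $f:\mathbb F^m\to\mathbb F$ be the multilinear extension of $w$. Following [Raz05], set $|\psi_w\rangle=2^{-d/2}\sum_z|z\rangle|f(z)\rangle$. Then
$$U_u|\psi_w\rangle=2^{-d/2}\sum_{y\in\mathbb F^m}|y\rangle|g_y\rangle,\qquad g_y(t)=f(u+ty).$$
Each $|v_i\rangle$ is a unit vector, and the owner sends it. The final polynomial $g_y$ has degree at most $m$ and satisfies $g_y(0)=w(u)$.

For part 2, fix $u$. Suppose the owner has one strategy forcing validity with $b=0$ and another with $b=1$. Play both against the same challenges, marking the second play with primes. Summing over the two possible values of $y_i$ gives
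$$\sum_{y_i\in\{0,1\}}\langle v_i|v'_i\rangle=2\langle\phi_{i-1}|\phi'_{i-1}\rangle.$$
So we can choose $y_i$ with $|\langle v_i|v'_i\rangle|\ge|\langle\phi_{i-1}|\phi'_{i-1}\rangle|$. Both plays are valid, hence
$$|\langle\phi_i|\phi'_i\rangle|\ge|\langle v_i|v'_i\rangle|-2\varepsilon-\varepsilon^2\ge|\langle\phi_{i-1}|\phi'_{i-1}\rangle|-3\varepsilon.$$
The plays start from the same state, so $\langle g|g'\rangle\ge1-3d\varepsilon=1/2$. But $g(0)\ne g'(0)$, so the two polynomials agree on at most $m$ points. Thus $\langle g|g'\rangle\le m/|T|\le1/4$, a contradiction.

The owner can therefore force validity for at most one bit. Let $w_\psi(u)$ be that bit, or $0$ if there is none. A perfect-information game of finite length is determined, so the challenger wins against the other bit. ∎

**Theorem 7.3.** *$\mathsf{Q\Sigma}_{\mathrm{poly}}=\mathsf{pureQ\Sigma}_{\mathrm{poly}}=\mathsf{AEXP}(\mathrm{poly})$. The error can be made any inverse polynomial.*

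*Proof.* *Upper bound.* The acceptance probability is $1$-Lipschitz in each message with respect to trace distance. Restricting each of the $r$ moves to a $\gamma$-net therefore changes the value by at most $r\gamma$. Describe each state, or its purification, by a vector with $\mathrm{poly}(n)$ bits per entry, up to normalization. An alternating machine guesses these descriptions in order and approximates the acceptance probability in exponential time.

*Lower bound.* Take a problem in $\mathsf{AEXP}(\mathrm{poly})$. Record the machine's choices in each alternation block as a table, and add a final existential table for the computation tableau. The succinct Cook–Levin construction (see [BFL91]) reduces the problem to deciding
$$\exists w_1\,\forall w_2\cdots\exists w_a:\ \Phi_x(w_1,\dots,w_a),\qquad w_i:\{0,1\}^m\to\{0,1\}.$$
Here $a,m\le\mathrm{poly}(n)$, and $\Phi_x$ is a 3-CNF formula in the table entries. Its clauses are indexed by the strings of some polynomial length, and each is computable from its index in polynomial time.

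By Lemma 7.1, it suffices to give a reusable game with exponentially small error. The game has three phases.

1. The players alternately send states $\psi_1,\dots,\psi_a$.
2. Bob names a clause, which mentions positions $u_1,u_2,u_3$.
3. For each $i\le a$ and $j\le3$, the sender of $\psi_i$ plays the reading game at $u_j$, with the opponent as challenger.

The verifier checks the moves in order, and the first player to fail a check loses. If nobody fails, it accepts exactly when the announced bits satisfy the clause.

A classical move is checked by measuring $k$ copies and requiring equal outcomes. The honest player interprets such a move by the opponent as its most likely outcome. Every other string has probability at most $1/2$. So the check passes with a different string with probability at most $2^{1-k}$.

A reading is checked by testing $g(0)=b$ and estimating each
$$e_i^2=\|v_i\|^2+1-2|\langle\phi_i|v_i\rangle|.$$
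The verifier prepares copies of $\phi_0$ and $\phi_d$ itself. Measuring the first qubit of $\phi_{i-1}$ estimates $\|v_i\|^2$. SWAP tests between $\phi_{i-1}$ and $|y_i\rangle|\phi_i\rangle$ estimate $|\langle\phi_i|v_i\rangle|^2$. Polynomially many copies thus determine $e_i^2$ to within $\varepsilon^2/3$, except with exponentially small probability. The owner fails if the estimate exceeds $\varepsilon^2/2$. Up to this small error, exact readings pass and invalid readings fail.

The honest player interprets each of the opponent's states $\psi_i$ as the table $w_{\psi_i}$. She chooses her own tables by her winning strategy for the quantified formula and encodes them as in Lemma 7.2. If the honest player is Alice, the resulting tables satisfy every clause. If it is Bob, some clause is violated, and he names it.

The honest player's own readings are exact. If the opponent announces a bit that disagrees with $w_{\psi_i}$, she forces that reading to be invalid. She therefore wins except with exponentially small probability. ∎

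## 8 Quantified Hamiltonian Complexity

An instance of $\mathsf{MSH\text{-}\Sigma}_r$ [GR26] consists of a row-sparse Hamiltonian $H$ with polynomially bounded entries and two thresholds an inverse polynomial apart. The task is to decide whether
$$\min_{\rho_1}\max_{\rho_2}\cdots\ \operatorname{tr}\big(H(\rho_1\otimes\dots\otimes\rho_r)\big)$$
is at most the lower threshold or at least the upper one. The problem $\mathsf{PSH\text{-}\Sigma}_r$ is the same with pure states. Grewal and Rudolph proved that it is $\mathsf{pureQ\Sigma}_r$-complete.

**Theorem 8.1.** *For every $r\ge2$, $\mathsf{MSH\text{-}\Sigma}_{r+1}$ is $\mathsf{Q\Sigma}_{r+1}$-complete.*

*Proof.* Containment follows by estimating the energy with sparse Hamiltonian simulation, as in [GR26]. By Corollary 5.4, it remains to reduce from $\mathsf{PSH\text{-}\Sigma}_r$.

Let $B\ge\|H\|$ be a polynomial bound. For each $i<r$, add a duplicate of register $i$ to its owner's final message, which is message $r$ or $r+1$. Let $F_i$ swap register $i$ with its duplicate, and define
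$$H'=H+2B\sum_{i<r}(-1)^{i+1}(I-F_i).$$
This operator is row-sparse. Padding a message restores any required polynomial bound on its entries. We claim that the mixed value of $H'$ equals the pure value of $H$.

Either player can follow her optimal pure strategy and send exact duplicates, so that her own penalty terms vanish. She interprets each opposing move $\rho_i$ with $i<r$ as a top eigenvector, with eigenvalue $1-\kappa_i$. This misstates the energy of $H$ by at most $2B\sum_i\kappa_i$.

The opponent's duplicate $\tau_i$ lies in a different message from $\rho_i$. It therefore costs him $2B(1-\operatorname{tr}\rho_i\tau_i)\ge2B\kappa_i$. A mixed state in register $r$ gives him no advantage, by linearity. So each player can guarantee the pure value of $H$. ∎

## 9 Open Problems

1. How many quantifiers are needed to capture $\mathsf{NEXP}$? A reading game with constantly many rounds would place the exponential hierarchy inside $\mathsf{QPH}$.
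2. Does $\mathsf{pureQPH}$ admit negligible error? The proof of Theorem 6.1 relies on mixed moves.
3. Is $\mathsf{MSH\text{-}\Sigma}_2$ complete for $\mathsf{Q\Sigma}_2$? Our reduction needs a third message.
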